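\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{cite}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Sta}{Proposition}
\renewcommand{\thetrma}{\Alph{trma}}

\title{Best uniform approximation of classes with mixed smoothness by hyperbolic cross polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The survey \cite{dtu} poses two questions on the best uniform approximation by trigonometric polynomials with harmonics in a hyperbolic cross (Open problems 4.6 and 4.7). In the dual form they lead to an intersection of a family of balls, an object studied by Vasil'eva \cite{vas} in connection with Kolmogorov widths. We answer both questions.

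Let $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. For $x\in\T$, $|x|$ is the distance from $x$ to $\Z$. Throughout, $d\ge2$, $\|\cdot\|_p$ is the $L_p$-norm, and $|s|=s_1+\dots+s_d$ for $s\in\Z_+^d$. The step hyperbolic cross is the set
$$
Q_n=\bigcup_{|s|\le n}\{\xi\in\Z^d:\;|\xi_j|<2^{s_j},\;1\le j\le d\},
$$
and ${\cal T}(Q_n)$ is the space of trigonometric polynomials with spectrum in $Q_n$. For $W\subset C(\T^d)$ we put
$$
E_n(W)=\sup_{f\in W}\,\inf_{t\in{\cal T}(Q_n)}\|f-t\|_\infty.
$$

Given $r>0$ and $\alpha\in\R^d$, let
$$
F_{r,\alpha}(x)=\prod_{j=1}^d\Bigl(1+2\sum_{\xi=1}^\infty\xi^{-r}\cos(2\pi\xi x_j-\pi\alpha_j/2)\Bigr).
$$
The class of functions with bounded mixed derivative is
$$
W^r_{p,\alpha}=\{F_{r,\alpha}*\varphi:\;\|\varphi\|_p\le1\};
$$
it lies in $C(\T^d)$ for $r>1/p$. The class $H^r_\infty$ consists of the continuous functions $f$ such that
$$
\Bigl\|\prod_{j\in S}\Delta^{[r]+1}_{t_j,j}f\Bigr\|_\infty\le\prod_{j\in S}|t_j|^r
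$$
for all $S\subset\{1,\dots,d\}$ and all $t_j$. Here $\Delta^l_{t,j}$ is the $l$-th difference with step $t$ in the variable $x_j$. Functions are complex-valued; passing to real functions affects only the constants.

We find the order of $E_n(W^r_{p,\alpha})$ for $2<p\le\infty$ and the order of $E_n(H^r_\infty)$.

Approximation by hyperbolic crosses goes back to Babenko \cite{bab}. The uniform norm was treated by Temlyakov. For $1\le p\le2$ the quantity $E_n(W^r_{p,\alpha})$ has the order $2^{-n(r-1/p)}$. The error of the Fourier sums over $Q_n$ is larger: for $1<p<\infty$ it has the order $2^{-n(r-1/p)}n^{(d-1)(1-1/p)}$. For $d=2$ he showed, by means of Riesz products, that $E_n(H^r_\infty)$ has the order $2^{-nr}n$. These results are presented in \cite{tem86, tem18, dtu}. Open problem 4.6 of \cite{dtu} asks for the order of $E_n(W^r_{p,\alpha})$ when $2<p\le\infty$. Open problem 4.7 asks for the order of $E_n(H^r_\infty)$ when $d\ge3$. We know of no earlier solution of either problem.

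The notation $A\underset{y}{\lesssim}B$ means that $A\le CB$, where $C$ depends only on $y$. If the reverse inequality also holds, we write $A\underset{y}{\asymp}B$.

\begin{Trm}\label{main}
Let $d\ge2$, $\alpha\in\R^d$, $2\le p_0<\infty$, $r>1/p_0$. Then, for all $p\in[p_0,\infty]$ and $n\in\N$,
\begin{align}\label{main_est}
E_n(W^r_{p,\alpha})\underset{d,r,\alpha,p_0}{\asymp}2^{-n(r-1/p)}\bigl(\min\{p,\,n\}\bigr)^{d-1}.
\end{align}
\end{Trm}

\begin{Rem}
For a fixed $p\in(2,\infty)$ and $r>1/p$, we take $p_0=p$ and obtain the order $2^{-n(r-1/p)}$, with no power of $n$. For $p=\infty$ and any $r>0$, we take $p_0$ large and obtain the order $2^{-nr}n^{d-1}$. The constants in (\ref{main_est}) do not depend on $p$, so the theorem also describes the transition between these two orders.
\end{Rem}

\begin{Trm}\label{main_h}
Let $d\ge2$, $r>0$, $n\in\N$. Then $E_n(H^r_\infty)\underset{d,r}{\asymp}2^{-nr}n^{d-1}$.
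\end{Trm}

We explain informally a resemblance to \cite{vas}. There the width of an intersection of balls is estimated from above by H\"older's inequality. It is estimated from below by inscribing flat vectors, that is, vectors with $k$ nonzero coordinates of equal modulus (the vertices of Gluskin's sets $V_k$ \cite{glus}). The number $k$ is chosen so that two of the constraints become active simultaneously.

In our problem the vector is the array of smoothed masses which a measure orthogonal to ${\cal T}(Q_n)$ assigns to the dyadic boxes of volume about $2^{-n}$. We need its $l_q$-norm, where $q=p'$ is the conjugate exponent. The classical estimates place this array in an $l_1$-ball of radius $n^{d-1}$ and in an $l_2$-ball of constant radius. These two balls give only the factor $n^{(d-1)(1-2/p)}$.

A local form of H\"older's inequality shows that the array lies in a whole family of $l_q$-balls, of radii $(\min\{q',n\})^{d-1}$, $1\le q\le 2$ (Lemma \ref{family}). The constraints with $q'=p$ and $q'=2p$ become active simultaneously at $k=2^{2(d-1)p}$. In agreement with this, there is an extremal measure which essentially consists of $2^{cp}$ equal atoms. Such a measure is built in \S3.

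\section{Proof of the main results}

Below, the constants depend only on $d$, $r$, $\alpha$, $p_0$, unless stated otherwise. We put $q=p'\in[1,2]$ and
$$
F=F_{r,-\alpha},\qquad F(x)=F_1(x_1)\cdots F_d(x_d).
$$
Thus $\hat F_j(\xi)=|\xi|^{-r}e^{\pi i\alpha_j\sgn\xi/2}$ for $\xi\ne0$. Let ${\cal M}_n$ be the set of complex measures $\mu$ on $\T^d$ which have total variation $\|\mu\|\le1$ and annihilate ${\cal T}(Q_n)$.

Fix an even function $\psi\in C^\infty(\R)$ with $\psi(\xi)=1$ for $|\xi|\le1/2$ and $\psi(\xi)=0$ for $|\xi|\ge1$. Let $\psi_0=\psi$ and $\psi_s(\xi)=\psi(2^{-s}\xi)-\psi(2^{1-s}\xi)$ for $s\in\N$. For $s\in\Z_+^d$, let $D_s$ be the polynomial with Fourier coefficients $\prod_j\psi_{s_j}(\xi_j)$.

We shall use three standard facts; see \cite{tem18, dtu}. The first is Nikol'skii's duality relation. It follows from the Hahn--Banach theorem and the equality $F(x)=F_{r,\alpha}(-x)$.

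\begin{trma}\label{dual}
If $r>1/p$, then $E_n(W^r_{p,\alpha})=\sup_{\mu\in{\cal M}_n}\|F*\mu\|_q$.
\end{trma}

\begin{trma}\label{lp}
Let $1\le q\le2$, and let $\{f_s\}$ be a finite family of polynomials such that the spectrum of $f_s$ lies in that of $D_s$. Then
$$
\Bigl\|\sum_sf_s\Bigr\|_q\underset{d}{\lesssim}\Bigl(\sum_s\|f_s\|_q^q\Bigr)^{1/q}.
$$
\end{trma}

The constant here does not depend on $q$. Indeed, let $\tilde D_s$ be the sum of those $D_{s'}$ for which $\max_j|s_j-s_j'|\le1$. Then $\tilde D_s*f_s=f_s$. The operator $(f_s)\mapsto\sum_s\tilde D_s*f_s$ is bounded from $l_q(L_q)$ to $L_q$ for $q=1$ and $q=2$, and the Riesz--Thorin theorem applies.

\begin{trma}\label{repr}
For $r>0$, the norm generated by the class $H^r_\infty$ is equivalent to $\sup_s2^{r|s|}\|D_s*f\|_\infty$.
\end{trma}

Let $K_{j,s}$, $s\in\Z_+$, be the univariate polynomial with Fourier coefficients $2^{rs}\psi_s(\xi)\hat F_j(\xi)$. Its degree is less than $2^s$. For $s\ge1$ it is the periodization of $2^sG_j(2^su)$, where $G_j$ is a fixed Schwartz function. Hence
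\begin{align}\label{decay}
|K_{j,s}(u)|+2^{-s}|K_{j,s}'(u)|\lesssim2^s(1+2^s|u|)^{-4}.
\end{align}
By Young's inequality, every positive measure $\nu$ on $\T$ satisfies
\begin{align}\label{young}
\int_\T\Bigl(\int|K_{j,s}(x-y)|\,d\nu(y)\Bigr)^qdx\lesssim2^{s(q-1)}\|\nu\|^q.
\end{align}
For $s\in\Z_+^d$ we put $K_s(x)=\prod_jK_{j,s_j}(x_j)$. Then $F=\sum_s2^{-r|s|}K_s$ in $L_1$.

The next lemma shows that, after the kernels are corrected by lower harmonics, the estimates (\ref{young}) can be summed over all $s$. Corrections by lower harmonics also underlie Temlyakov's estimates for $p\le 2$. Ours depend on the measure and on the point $x$.

\begin{Lem}\label{one_dim}
Let $1<q\le2$, $p=q'$, $k\in\N$, $1\le j\le d$, and let $\nu$ be a finite positive measure on $\T$. Then there are trigonometric polynomials $t_{s,x}$ ($s\in\Z_+$, $x\in\T$), equal to zero for $s<k$ and of degree less than $2^{s-k}$ for $s\ge k$, such that the functions $H_{s,x}(y)=K_{j,s}(x-y)-t_{s,x}(y)$ satisfy
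\begin{align}\label{one_dim_est}
\sum_{s=0}^\infty2^{-s(q-1)}\int_\T\Bigl(\int|H_{s,x}|\,d\nu\Bigr)^qdx\lesssim kp\,\|\nu\|^q.
\end{align}
\end{Lem}

\begin{proof}
We may assume that $\nu\ne0$. By (\ref{young}), the terms with $s<k$ contribute $\lesssim k\|\nu\|^q$.

For $s\ge k$ we put
$$
w_s(u)=(1+2^{s-k}|u|)^{-1},\qquad M_s(x)=\int w_s(x-z)\,d\nu(z).
$$
Fix $s\ge k$, and write $K=K_{j,s}$, $w=w_s$. Note that $w(u+v)\ge w(u)w(v)$. The normalized Fej\'er kernel
$$
B(u)=\Bigl(\frac{\sin\pi2^{s-k}u}{2^{s-k}\sin\pi u}\Bigr)^2
$$
has degree less than $2^{s-k}$. It satisfies $0\le B\lesssim w^2$ and $|1-B(u)|\lesssim2^{s-k}|u|$. We define
\begin{align}\label{t_def}
t_{s,x}(y)=\frac1{M_s(x)}\int K(x-z)B(y-z)w(x-z)\,d\nu(z).
\end{align}
Let
$$
h(x)=\int|H_{s,x}|\,d\nu,\qquad \Delta(x,y,z)=|K(x-y)-K(x-z)B(y-z)|.
$$
Then
\begin{align}\label{h_first}
h(x)\le\frac1{M_s(x)}\iint\Delta(x,y,z)\,w(x-z)\,d\nu(z)\,d\nu(y).
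\end{align}

By (\ref{decay}),
$$
\Delta(x,y,z)\lesssim2^s\bigl(w(x-y)+w(x-z)w(y-z)\bigr)\lesssim2^sw(x-y).
$$
Therefore $h(x)\lesssim2^sM_s(x)$. In the product $h^q=h^{q-1}h$ we apply this bound to the first factor and (\ref{h_first}) to the second:
$$
2^{-s(q-1)}h(x)^q\lesssim M_s(x)^{q-2}\iint\Delta(x,y,z)\,w(x-z)\,d\nu(z)\,d\nu(y).
$$
We have $M_s(x)\ge w(x-y)M_s(y)$ and $0\le2-q\le1$, so that
$$
M_s(x)^{q-2}\le \frac{M_s(y)^{q-2}}{w(x-y)}.
$$
In addition, $w(x-z)\le w(y-z)/w(x-y)$. Thus
\begin{align}\label{h_second}
2^{-s(q-1)}h(x)^q\lesssim\iint M_s(y)^{q-2}\,w(y-z)\,\frac{\Delta(x,y,z)}{w(x-y)^2}\,d\nu(z)\,d\nu(y).
\end{align}

We claim that
\begin{align}\label{delta_int}
\int_\T\frac{\Delta(x,y,z)}{w(x-y)^2}\,dx\lesssim\min\{1,\,2^s|y-z|\}.
\end{align}
Let $2^s|y-z|\le1$. Then
\begin{align*}
\Delta(x,y,z)&\le|K(x-y)-K(x-z)|+|K(x-z)|\,|1-B(y-z)|\\
&\stackrel{(\ref{decay})}{\lesssim}2^s|y-z|\cdot2^s(1+2^s|x-y|)^{-4},
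\end{align*}
which gives (\ref{delta_int}). In the remaining case we use the inequality
$$
\frac{\Delta(x,y,z)}{w(x-y)^2}\le\frac{|K(x-y)|}{w(x-y)^2}+\frac{|K(x-z)|}{w(x-z)^2}\cdot\frac{B(y-z)}{w(y-z)^2}.
$$
The integral of its right-hand side over $x$ is bounded, again by (\ref{decay}).

Since $k\ge1$,
\begin{align}\label{telescope}
w_s(u)-w_{s+k}(u)=w_s(u)\,\frac{(2^s-2^{s-k})|u|}{1+2^s|u|}\ge\frac14\,w_s(u)\min\{1,\,2^s|u|\}.
\end{align}
From (\ref{h_second})--(\ref{telescope}) we obtain
\begin{align*}
2^{-s(q-1)}\int_\T h(x)^q\,dx&\lesssim\int M_s(y)^{q-2}\bigl(M_s(y)-M_{s+k}(y)\bigr)\,d\nu(y)\\
&\le\int\Bigl(\int_{M_{s+k}(y)}^{M_s(y)}t^{q-2}\,dt\Bigr)d\nu(y).
\end{align*}
For each $y$, the sequence $M_s(y)$ is non-increasing and does not exceed $\|\nu\|$. Hence the intervals $(M_{s+k}(y),M_s(y)]$ cover each point of $(0,\|\nu\|]$ at most $k$ times. Summation over $s\ge k$ gives the bound $k\|\nu\|^q/(q-1)\le kp\|\nu\|^q$.
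\end{proof}

\begin{Lem}\label{family}
Let $n,k\in\N$, $\mu\in{\cal M}_n$, $1\le q\le2$, $p=q'$. Then
\begin{align}\label{family_est}
\sum_{|s|=n+k}\|K_s*\mu\|_q^q\lesssim2^{(n+k)(q-1)}\bigl(k\min\{p,\,n\}\bigr)^{d-1}.
\end{align}
\end{Lem}

\begin{proof}
The sum has $\lesssim(kn)^{d-1}$ terms, and each of them is at most $\|K_s\|_q^q\lesssim2^{(n+k)(q-1)}$. This settles the case $p\ge n$. Let $p<n$.

We apply Lemma \ref{one_dim} successively in the variables $y_1,\dots,y_{d-1}$. Put $\nu_0=|\mu|$. Suppose that a positive measure $\nu_{j-1}$ on $\T^d$ has been defined, and that it depends only on the parameters $s_l$, $x_l$ with $l<j$. Let $H^{(j)}_{s_j,x_j}$ be the functions given by Lemma \ref{one_dim} for the $j$-th marginal of $\nu_{j-1}$. We set
$$
d\nu_j(y)=|H^{(j)}_{s_j,x_j}(y_j)|\,d\nu_{j-1}(y).
$$
By (\ref{t_def}), these objects depend measurably on $x$. Inequality (\ref{one_dim_est}) takes the form
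\begin{align}\label{step}
\sum_{s_j=0}^\infty2^{-s_j(q-1)}\int_\T\|\nu_j\|^q\,dx_j\lesssim kp\,\|\nu_{j-1}\|^q,\qquad1\le j\le d-1.
\end{align}

Let $|s|=n+k$. Consider, as a function of $y$, the difference
$$
K_s(x-y)-K_{d,s_d}(x_d-y_d)\prod_{j<d}H^{(j)}_{s_j,x_j}(y_j).
$$
It is a sum of products of univariate polynomials. In each nonzero product the $j$-th factor has degree less than $2^{s_j}$. Moreover, for at least one $j$ we have $s_j\ge k$ and the degree is less than $2^{s_j-k}$. So this difference belongs to ${\cal T}(Q_n)$ and is annihilated by $\mu$. Consequently,
$$
|K_s*\mu(x)|\le\int|K_{d,s_d}(x_d-y_d)|\,d\nu_{d-1}(y).
$$
By (\ref{young}),
$$
2^{-(n+k)(q-1)}\|K_s*\mu\|_q^q\lesssim2^{-(s_1+\dots+s_{d-1})(q-1)}\int_{\T^{d-1}}\|\nu_{d-1}\|^q\,dx_1\dots dx_{d-1}.
$$
The index $s_d$ is determined by $s_1,\dots,s_{d-1}$. We sum over these indices and apply (\ref{step}) for $j=d-1,\dots,1$. The result is $\lesssim(kp)^{d-1}$.
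\end{proof}

The lower estimate rests on the following statement, which is proved in \S3.

\begin{Sta}\label{measure}
There is a number $g\in\N$, depending only on $d$, $r$, $\alpha$, with the following property. If $m,n\in\N$ and $n\ge g(m+d+1)$, then there exist $\mu\in{\cal M}_n$ and a measurable set $\Omega\subset\T^d$ such that
$$
{\rm mes}\,\Omega\lesssim2^{gm-n},\qquad\int_\Omega|F*\mu|\,dx\gtrsim2^{-nr}m^{d-1}.
$$
\end{Sta}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Theorem \ref{dual}, we have to estimate $\|F*\mu\|_q$ for $\mu\in{\cal M}_n$.

{\bf The upper estimate.} We have $K_s*\mu=0$ for $|s|\le n$. Theorem \ref{lp} and Lemma \ref{family} give
\begin{align*}
\|F*\mu\|_q&\le\sum_{k=1}^\infty2^{-r(n+k)}\Bigl\|\sum_{|s|=n+k}K_s*\mu\Bigr\|_q\\
&\lesssim\sum_{k=1}^\infty2^{-(n+k)(r-1/p)}\bigl(k\min\{p,n\}\bigr)^{(d-1)/q}\\
&\lesssim2^{-n(r-1/p)}\bigl(\min\{p,n\}\bigr)^{d-1}.
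\end{align*}
In the last step we used the inequality $r-1/p\ge r-1/p_0>0$.

{\bf The lower estimate.} Let $n\ge n_0:=2g(d+2)$ and
$$
m=\Bigl\lceil\frac{\min\{p,n\}}{2g}\Bigr\rceil.
$$
Then $gm\le\frac12\min\{p,n\}+g$. Hence $n\ge g(m+d+1)$ and $2^{gm/p}\lesssim1$. We take $\mu$ and $\Omega$ from Proposition \ref{measure}. By H\"older's inequality,
\begin{align*}
\|F*\mu\|_q&\ge({\rm mes}\,\Omega)^{-1/p}\int_\Omega|F*\mu|\,dx\\
&\gtrsim2^{(n-gm)/p}\,2^{-nr}m^{d-1}\gtrsim2^{-n(r-1/p)}\bigl(\min\{p,n\}\bigr)^{d-1}.
\end{align*}
For $n<n_0$ the right-hand side of (\ref{main_est}) is bounded, while $E_n(W^r_{p,\alpha})\ge E_{n_0}(W^r_{p,\alpha})\gtrsim1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main_h}]
Let $f\in H^r_\infty$. The polynomial $\sum_{|s|\le n}D_s*f$ belongs to ${\cal T}(Q_n)$. By Theorem \ref{repr}, its uniform distance from $f$ is
$$
\lesssim\sum_{|s|>n}2^{-r|s|}\lesssim2^{-nr}n^{d-1}.
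$$

For the lower estimate take $\alpha=0$. If $\|\varphi\|_\infty\le1$, then
$$
\|D_s*F*\varphi\|_\infty\le2^{-r|s|}\|K_s\|_1\lesssim2^{-r|s|}.
$$
By Theorem \ref{repr}, $W^r_{\infty,0}$ lies in a constant multiple of $H^r_\infty$. Now apply Theorem \ref{main} with $p=\infty$.
\end{proof}

\section{The construction of extremal measures}

This section contains the proof of Proposition \ref{measure}. We place a digital net on a thin Cantor-type set, so that the contributions of different dyadic blocks to $F*\mu$ have almost disjoint supports. The net is given by the polynomial construction of Faure \cite{faure}, in the dual form due to Rosenbloom and Tsfasman \cite{rt} and Skriganov \cite{skr}. Overlaps are controlled by averaging over the scales, as in the transversality method for Bernoulli convolutions \cite{ps}.

A small number $\varepsilon>0$ will be chosen first, and then a large number $g$. Until this choice is made, the constants in $\lesssim$ do not depend on $\varepsilon$ and $g$. Dependence on $\varepsilon$ is marked by a subscript.

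\medskip
{\bf Step 1. The digits.} Fix a prime $b\ge d$ and distinct elements $\beta_1,\dots,\beta_d$ of the field $\F_b$. Take a function $\eta\in C^\infty(\T)$ supported in $\{|\theta|<1/(4b)\}$, with $\|\eta\|_2=1$. Put
$$
\lambda(J)=|\hat\eta(J)|^2\quad(J\in\Z),\qquad\Lambda(\theta)=\sum_{J\in\Z}\lambda(J)e(J\theta).
$$
Then $\lambda$ is a probability distribution on $\Z$, and
$$
\sum_J|J|\lambda(J)<\infty,\qquad\kappa:=\sum_J\lambda(J)^{1/2}<\infty.
$$
The function $\Lambda$ is the autocorrelation of $\eta$, so it vanishes at distance at least $1/(2b)$ from $\Z$. Therefore
\begin{align}\label{gap}
\Lambda(c/b-\xi)=0\quad\text{for }c\in\F_b\setminus\{0\},\;\;\xi\in\R,\;\;|\xi|\le1/(2b).
\end{align}
Taking $\xi=0$, we see that the residue of $J$ modulo $b$ is uniformly distributed. For a finite integer sequence $\tau$, we denote by $\lambda(\tau)$ the product of the values of $\lambda$ at its terms. For the empty sequence this product equals 1.

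Let $C_0=\lceil d\log_2(4b)\rceil$, and put
$$
n_1=n+C_0-g(m+d),\qquad n_2=\dots=n_d=g,\qquad N=n+C_0.
$$
Then $n_j\ge g$ for all $j$, and $N=n_1+\dots+n_d+g(m+1)$. For $1\le j\le d$ and $0\le l\le m$ we set
$$
\rho_{j,l}=2^{-n_j-gl},\qquad h_{j,l}=U_{j,l}\,\rho_{j,l}.
$$
Here the $U_{j,l}$ are independent random variables, uniformly distributed on $[1,2]$. Expectation with respect to them is denoted by $\mathsf E$. For $\tau=(J_0,\dots,J_{i-1})\in\Z^i$, $0\le i\le m+1$, let
$$
x_{j,\tau}=\sum_{l<i}h_{j,l}J_l.
$$

Given $a=(a_1,\dots,a_m)\in\F_b^m$, we put $a_0=1$ and $i(a)=\max\{l\ge0:\;a_l\ne0\}$. We define a measure on $\T$ by
$$
\Phi_{j,a}=\sum_{J\in\Z^{m+1}}\lambda(J)\,e\Bigl(\frac1b\sum_{l=0}^ma_lJ_l\Bigr)\,\delta_{x_{j,J}}.
$$
Its Fourier coefficients are $\hat\Phi_{j,a}(\xi)=\prod_{l=0}^m\Lambda(a_l/b-\xi h_{j,l})$. By (\ref{gap}),
\begin{align}\label{spec}
\hat\Phi_{j,a}(\xi)\ne0\quad\Longrightarrow\quad|\xi|>\frac1{4b\,\rho_{j,i(a)}}.
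\end{align}

\medskip
{\bf Step 2. The measure.} Let ${\cal P}$ be the set of monic polynomials over $\F_b$ of degree $(d-1)m-1$. For $P\in{\cal P}$ and $1\le l\le m$, let $a^j_l(P)$ be the coefficient of $(z-\beta_j)^{m-l}$ in the expansion of $P$ at the point $\beta_j$. We set
$$
\mu=\sum_{P\in{\cal P}}\Phi_{1,a^1(P)}\otimes\dots\otimes\Phi_{d,a^d(P)}.
$$

Let ${\bf i}(P)=(i_1,\dots,i_d)$, where $i_j=i(a^j(P))$. Then $P$ is divisible by the polynomial $\prod_j(z-\beta_j)^{m-i_j}$, whose degree is $dm-|{\bf i}(P)|$. This yields two properties.
\begin{enumerate}
\item[(a)] We have $|{\bf i}(P)|\ge m+1$. For a given ${\bf i}$ with $|{\bf i}|=m+1+k$, at most $b^k$ polynomials $P\in{\cal P}$ satisfy ${\bf i}(P)={\bf i}$.
\item[(b)] For each element ${\bf i}$ of the set
$$
I=\{{\bf i}\in\{0,\dots,m\}^d:\;|{\bf i}|=m+1\}
$$
there is exactly one such polynomial, namely $P_{\bf i}=\prod_j(z-\beta_j)^{m-i_j}$.
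\end{enumerate}
Note that $\#I=\binom{m+d}{d-1}-d\asymp m^{d-1}$, and
\begin{align}\label{prod_rho}
\prod_{j=1}^d\rho_{j,i_j}=2^{-N-gk}\quad\text{if }|{\bf i}|=m+1+k.
\end{align}

We check that $\mu\in{\cal M}_n$ for all values of the $U_{j,l}$. If $\hat\mu(\xi)\ne0$, then (\ref{spec}), (a) and (\ref{prod_rho}) imply that
$$
\prod_j|\xi_j|>2^N(4b)^{-d}\ge2^n.
$$
Hence $\pm\xi\notin Q_n$, and $\mu$ annihilates ${\cal T}(Q_n)$. Further,
$$
\|\mu\|\le\sum_{J\in\Z^{d(m+1)}}\lambda(J)\,|S(J)|,\qquad S(J)=\sum_{P\in{\cal P}}e\Bigl(\frac1b\sum_{j=1}^d\sum_{l=1}^ma^j_l(P)J_{j,l}\Bigr).
$$
Since $\deg P<dm$, the vectors $(a^j_l(P))$ are distinct. They form a coset of a subspace $L\subset\F_b^{dm}$. So $|S(J)|=\#L$ if the vector of residues of $(J_{j,l})_{l\ge1}$ lies in $L^\perp$, and $S(J)=0$ otherwise. This vector is uniformly distributed, and the first case has probability $1/\#L$. Thus $\|\mu\|\le1$.

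\medskip
{\bf Step 3. Decomposition into bumps.} For $c\in\F_b\setminus\{0\}$, define a function $\Gamma_{j,c}$ on $\R$ by
$$
\hat\Gamma_{j,c}(\xi)=|\xi|^{-r}e^{\pi i\alpha_j\sgn\xi/2}\,\Lambda(c/b-\xi).
$$
By (\ref{gap}), multiplying this expression by $1-\psi(2b\xi)$ does not change it. A dyadic decomposition shows that $(1-\psi(2b\xi))|\xi|^{-r}e^{\pi i\alpha_j\sgn\xi/2}$ is the Fourier transform of an integrable function, because $r>0$. The factor $\Lambda(c/b-\xi)$ is the Fourier transform of a finite measure. Hence $\Gamma_{j,c}\in L_1(\R)$. Since $\Lambda(0)=1$,
$$
\gamma:=\frac12\min_{j,c}\|\Gamma_{j,c}\|_1>0.
$$

For $\Gamma\in L_1(\R)$, let $\Gamma^h$ be the periodization of $h^{-1}\Gamma(x/h)$. Its Fourier coefficients are $\hat\Gamma(\xi h)$, and $\|\Gamma^h\|_1\le\|\Gamma\|_1$.

Fix $j$ and $a\in\F_b^m$. Write $i=i(a)$, $c=a_i$, $h=h_{j,i}$, $\rho=\rho_{j,i}$. Comparing Fourier coefficients, we get
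\begin{align}\label{expansion}
F_j*\Phi_{j,a}(x)=h^r\sum_{\tau\in\Z^i}\lambda(\tau)\zeta_\tau\sum_{\sigma\in\Z^{m-i}}\lambda(\sigma)\,\Gamma_{j,c}^h(x-x_{j,\tau}-y_\sigma).
\end{align}
Here $|\zeta_\tau|=1$, and $y_\sigma=\sum_{l>i}h_{j,l}J_l$ for $\sigma=(J_{i+1},\dots,J_m)$. In particular,
\begin{align}\label{l1}
\|F_j*\Phi_{j,a}\|_1\lesssim\rho^r.
\end{align}

Let $0<\varepsilon\le\gamma$. We choose $R=R(\varepsilon)\ge1$ and continuous functions $\tilde\Gamma_{j,c}$ supported in $[-R,R]$ such that $\|\Gamma_{j,c}-\tilde\Gamma_{j,c}\|_1\le\varepsilon$. Put
$$
v_{j,a,\tau}(x)=h^r\lambda(\tau)\zeta_\tau\,\tilde\Gamma^h_{j,c}(x-x_{j,\tau}),\qquad\tau\in\Z^i.
$$
We have $\sum_\sigma\lambda(\sigma)|y_\sigma|/h\lesssim2^{-g}$, and translation is continuous in $L_1(\R)$. So (\ref{expansion}) implies that, for all $g\ge g_0(\varepsilon)$,
\begin{align}\label{approx}
\Bigl\|F_j*\Phi_{j,a}-\sum_{\tau\in\Z^i}v_{j,a,\tau}\Bigr\|_1\lesssim\varepsilon\rho^r.
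\end{align}
We also require that $4R\,2^{-g}<1$. Then the translates which form $\tilde\Gamma^h_{j,c}$ do not overlap. Consequently,
\begin{align}\label{bump}
\|v_{j,a,\tau}\|_1\ge\gamma\rho^r\lambda(\tau),\qquad|v_{j,a,\tau}|\underset{\varepsilon}{\lesssim}\rho^ru_{j,\tau},
\end{align}
where
$$
u_{j,\tau}(x)=\frac{\lambda(\tau)}{\rho_{j,i}}\,{\bf 1}\{|x-x_{j,\tau}|\le2R\rho_{j,i}\},\qquad\tau\in\Z^i.
$$

Let $\Theta$ be the set of all tuples $\boldsymbol\tau=(\tau_1,\dots,\tau_d)$ of integer sequences whose lengths form a vector ${\bf i}\in I$. For such a tuple we set
$$
V_{\boldsymbol\tau}(x)=2^{rN}\prod_{j=1}^dv_{j,a^j(P_{\bf i}),\tau_j}(x_j).
$$
We apply (\ref{l1}) and (\ref{approx}) to the polynomials $P_{\bf i}$, ${\bf i}\in I$. To all other $P\in{\cal P}$ we apply (\ref{l1}) and (a). At most $(m+1)^{d-1}$ vectors ${\bf i}$ have a given sum of coordinates. Hence, if $b\,2^{-gr}\le1/2$, then (\ref{prod_rho}) gives
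\begin{align}\label{remainder}
\begin{split}
\Bigl\|2^{rN}F*\mu-\sum_{\boldsymbol\tau\in\Theta}V_{\boldsymbol\tau}\Bigr\|_1
&\lesssim m^{d-1}\Bigl(\varepsilon+\sum_{k=1}^\infty(b\,2^{-gr})^k\Bigr)\\
&\lesssim m^{d-1}(\varepsilon+2^{-gr}).
\end{split}
\end{align}

\medskip
{\bf Step 4. The overlaps.} Put $\vartheta=\kappa\,2^{-g/2}$ and suppose that $\vartheta\le1/2$. We prove that
\begin{align}\label{overlap}
\mathsf E\sum_{\boldsymbol\tau\ne\boldsymbol\tau'}\int_{\T^d}|V_{\boldsymbol\tau}V_{\boldsymbol\tau'}|^{1/2}\,dx\underset{\varepsilon}{\lesssim}\vartheta\,m^{d-1}.
\end{align}

Fix $j$. For $\tau\in\Z^i$ and $\tau'\in\Z^{i'}$, $0\le i,i'\le m$, let
$$
O_j(\tau,\tau')=\mathsf E\int_\T(u_{j,\tau}u_{j,\tau'})^{1/2}\,dx.
$$
Denote by $l$ the length of the longest common initial segment of $\tau$ and $\tau'$. Suppose, for definiteness, that $i\le i'$. The integral vanishes unless
\begin{align}\label{near}
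|x_{j,\tau}-x_{j,\tau'}|\le4R\rho_{j,i}\quad\text{in }\T.
\end{align}
In any case it does not exceed $4R\,(\lambda(\tau)\lambda(\tau'))^{1/2}\,2^{-g(i'-i)/2}$.

If $l<i$, then $x_{j,\tau}-x_{j,\tau'}$ contains the term $\rho_{j,l}U_{j,l}$ with a nonzero integer coefficient. Given all the other variables, this difference is uniformly distributed on an interval of length at least $\rho_{j,l}$. So the probability of (\ref{near}) is at most
$$
24R\,\rho_{j,i}/\rho_{j,l}=24R\,2^{-g(i-l)}.
$$
For $l=i$ this bound is trivial. Thus
$$
O_j(\tau,\tau')\underset{\varepsilon}{\lesssim}(\lambda(\tau)\lambda(\tau'))^{1/2}\,2^{-g(i+i'-2l)/2},
$$
and this estimate is symmetric in $\tau$ and $\tau'$.

The sum of $(\lambda(\tau)\lambda(\tau'))^{1/2}$ over all pairs with given $i$, $i'$, $l$ is at most $\kappa^{i+i'-2l}$. Therefore these pairs contribute $\underset{\varepsilon}{\lesssim}\vartheta^{(i-l)+(i'-l)}$ to the sum of the $O_j(\tau,\tau')$. We fix $i$ and sum over $l\le i$ and $i'\ge l$. The case $l=i=i'$ corresponds exactly to $\tau=\tau'$. Hence
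\begin{align}\label{one_overlap}
\sum_{\tau\in\Z^i}\sum_{\tau'}O_j(\tau,\tau')\underset{\varepsilon}{\lesssim}1,\qquad\sum_{\tau\in\Z^i}\sum_{\tau'\ne\tau}O_j(\tau,\tau')\underset{\varepsilon}{\lesssim}\vartheta,
\end{align}
where $\tau'$ runs over the sequences of all lengths from $0$ to $m$.

The variables $U_{j,l}$ with different $j$ are independent. By (\ref{prod_rho}) and (\ref{bump}),
$$
\mathsf E\int_{\T^d}|V_{\boldsymbol\tau}V_{\boldsymbol\tau'}|^{1/2}\,dx\underset{\varepsilon}{\lesssim}\prod_{j=1}^dO_j(\tau_j,\tau_j').
$$
If $\boldsymbol\tau\ne\boldsymbol\tau'$, then $\tau_j\ne\tau_j'$ for some $j$. For this $j$ we use the second inequality in (\ref{one_overlap}), and for the other coordinates we use the first. Summing over the lengths ${\bf i}\in I$ of $\boldsymbol\tau$, we arrive at (\ref{overlap}).

\medskip
{\bf Step 5. The choice of parameters.} For every $i$ we have $\sum_{\tau\in\Z^i}\lambda(\tau)|x_{1,\tau}|\lesssim2^{-n_1}$. By Markov's inequality, there is a constant $C_1$ such that the sequences $\tau\in\Z^i$ with $|x_{1,\tau}|\le C_12^{-n_1}$ have total weight at least $1/2$. Let
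$$
\Omega=\{x\in\T^d:\;|x_1|\le(C_1+2R)\,2^{-n_1}\}.
$$
If $\tau_1$ is one of these sequences, then the support of $V_{\boldsymbol\tau}$ lies in $\Omega$. By (\ref{prod_rho}) and (\ref{bump}),
\begin{align}\label{mass}
\sum_{\boldsymbol\tau\in\Theta}\int_\Omega|V_{\boldsymbol\tau}|\,dx\ge\frac{\gamma^d}2\,\#I\gtrsim m^{d-1}.
\end{align}

For any absolutely convergent series, separating a term of the largest modulus gives
$$
\Bigl|\sum_{\boldsymbol\tau}V_{\boldsymbol\tau}\Bigr|\ge\sum_{\boldsymbol\tau}|V_{\boldsymbol\tau}|-\sum_{\boldsymbol\tau\ne\boldsymbol\tau'}|V_{\boldsymbol\tau}V_{\boldsymbol\tau'}|^{1/2},
$$
where the last sum is taken over ordered pairs. We integrate this inequality over $\Omega$ and use (\ref{remainder}), (\ref{overlap}) and (\ref{mass}):
$$
2^{rN}\,\mathsf E\int_\Omega|F*\mu|\,dx\ge m^{d-1}\bigl(c_1-C_2(\varepsilon+2^{-gr})-C_3(\varepsilon)\,2^{-g/2}\bigr).
$$
The positive constants $c_1$, $C_2$, $C_3(\varepsilon)$ do not depend on $g$, $m$, $n$.

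We choose $\varepsilon\le\gamma$ so that $C_2\varepsilon\le c_1/4$. Then we choose $g$ so large that all the conditions imposed above hold and the expression in brackets is at least $c_1/2$. From now on the constants may depend on these fixed $\varepsilon$ and $g$. For some values of the $U_{j,l}$ we obtain
$$
\int_\Omega|F*\mu|\,dx\gtrsim2^{-rN}m^{d-1}\gtrsim2^{-nr}m^{d-1}.
$$
Finally, ${\rm mes}\,\Omega\lesssim2^{-n_1}\lesssim2^{gm-n}$. Proposition \ref{measure} is proved. \hfill$\Box$

\renewcommand{\refname}{\footnotesize REFERENCES}
\begin{thebibliography}{99}
\itemsep -0.2em

\bibitem{dtu} D. D\~ung, V.N. Temlyakov, T. Ullrich, {\it Hyperbolic Cross Approximation}, Birkh\"auser, Cham, 2018; arXiv:1601.03978 (the problems are numbered as in the arXiv version).

\bibitem{vas} A.A. Vasil'eva, ``Kolmogorov widths of a finite-dimensional balls intersection'', arXiv preprint, March 2021.

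\bibitem{bab} K.I. Babenko, ``Approximation by trigonometric polynomials in a certain class of periodic functions of several variables'', {\it Soviet Math. Dokl.}, {\bf 1} (1960), 672--675.

\bibitem{tem86} V.N. Temlyakov, ``Approximation of functions with a bounded mixed derivative'', {\it Trudy Mat. Inst. Steklov.}, {\bf 178} (1986) [Proc. Steklov Inst. Math., 178 (1989)].

\bibitem{tem18} V.N. Temlyakov, {\it Multivariate Approximation}, Cambridge Univ. Press, Cambridge, 2018.

\bibitem{glus} E.D. Gluskin, ``On some finite-dimensional problems of the theory of diameters'', {\it Vestn. Leningr. Univ.}, {\bf 13}:3 (1981), 5--10 (in Russian).

\bibitem{faure} H. Faure, ``Discr\'epance de suites associ\'ees \`a un syst\`eme de num\'eration (en dimension $s$)'', {\it Acta Arith.}, {\bf 41} (1982), 337--351.

\bibitem{rt} M.Yu. Rosenbloom, M.A. Tsfasman, ``Codes for the $m$-metric'', {\it Problems Inform. Transmission}, {\bf 33}:1 (1997), 45--52.

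\bibitem{skr} M.M. Skriganov, ``Coding theory and uniform distributions'', {\it St. Petersburg Math. J.}, {\bf 13}:2 (2002), 301--337.

\bibitem{ps} Y. Peres, B. Solomyak, ``Absolute continuity of Bernoulli convolutions, a simple proof'', {\it Math. Res. Lett.}, {\bf 3}:2 (1996), 231--239.

\end{thebibliography}
\end{document}
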